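\documentclass[12pt]{article}
\usepackage{amscd,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Lifting and homotopy classification of projections\\ in the corona algebra over a finite dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown and Lee solved the lifting and classification problems for projections in the corona algebra of $C_0(X)\otimes K$ when $X$ is an interval or a circle. We treat every second countable locally compact space $X$ of finite dimension. We give a necessary and sufficient condition for lifting, and identify the Murray--von Neumann, unitary and homotopy classes of projections with restricted homotopy classes of maps into the stable unitary group. We then refine the essential codimension to a relative $K$-theory class. This class classifies all projections if and only if $\dim X\le3$, and it decides the lifting problem if and only if $\dim X\le4$. The original lifting criterion of Brown and Lee is valid if and only if $\dim X\le2$.
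\end{abstract}

\section{Introduction}

The purpose of this paper is to decide when a projection in the corona algebra $\CC(I)=M(I)/I$ of $I=C_0(X)\otimes K$ lifts to a projection in $M(I)$, and when two projections in $\CC(I)$ are equivalent. Here $K$ is the algebra of compact operators and $X$ is any second countable locally compact Hausdorff space of finite covering dimension $d$. A projection $\bp\in\CC(I)$ is the Busby invariant of an extension
\[
\begin{CD} 0@>>> I@>>> A@>>>\mathbb C@>>>0,\end{CD}
\]
and $\bp$ lifts exactly when the extension splits.

Brown and Lee \cite{BL} answered both questions for $X=[0,1]$, $[0,\infty)$, $\mathbb R$ and $\mathbb T$. They lift $\bp$ locally and compare adjacent lifts by the essential codimension of \cite{BDF}. A global lift exists precisely when a system of integer equations and rank inequalities is solvable. Lee \cite{L1,L2,L3} later replaced $K$ by other stable algebras, over the same spaces. Over compact spaces of higher dimension, the theory of Pimsner, Popa and Voiculescu \cite{PPV} applies to homogeneous projections, which are those whose value in the Calkin algebra is nowhere $0$ or $1$. Their invariant is a class in $K^1(X)$; compare also the spectral sections of \cite{MP}. The difficulty in general comes from the points where the value is $0$ or $1$. These form two $F_\sigma$ sets, and both may be dense.

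We give these two sets finer topologies, and obtain spaces $Y_0,Y_1$ which map injectively to the one-point compactification $Z$ of $X$. The exponential of $\bp$ has a canonical logarithm over each of them. This defines a class
\[
\kappa(\bp)\in K^1(Z,Y_0\sqcup Y_1),
\]
whose image in $H^1$ records the ranks and essential codimensions used in \cite{BL}. Theorems \ref{T:lift} and \ref{T:class} establish the following table.
\begin{center}
\begin{tabular}{l|c|c}
invariant, together with $Y_0,Y_1$ & decides lifting & classifies\\ \hline
image of $\kappa$ in $H^1$ & $d\le2$ & $d\le1$\\
$\kappa$, or its image in $H^1\oplus H^3$ & $d\le4$ & $d\le3$\\
$\kappa$, if ranks jump by at least $g\ge2$ & $d\le2g+1$ & $d\le2g$
\end{tabular}
\end{center}
All six bounds are sharp. Moreover, the assertions with the bounds $2$, $3$ and $4$ fail for \emph{every} space of larger finite dimension. In particular, $\CC(I)$ is separative if and only if $d\le3$ (Theorem \ref{T:sharp}).

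For arbitrary $d$ and arbitrary projections, the classification problem contains the unstable classification of vector bundles, and our answer is homotopy theoretic. Theorem \ref{T:all} identifies the three equivalence relations with restricted homotopy relations for maps into a space of unitaries. Theorem \ref{T:liftall} reduces the lifting problem to $K$-theory and a lifting problem with ranks or coranks below $\max(1,\lfloor d/2\rfloor)$. Finite dimensionality cannot be dropped from Theorem \ref{T:all}.

The closest results in higher dimensions concern Hilbert modules. Following Dupr\'e \cite{Du}, Robert and Tikuisis \cite{RT} showed that a countably generated Hilbert $C_0(X)$-module is determined by its restrictions to the sets of constant rank if $d\le3$, or if its ranks are far apart. The gap condition below is modelled on their work. A corona projection gives Hilbert modules only locally, and only up to adding vector bundles, so it needs a different invariant and a different proof.

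In Section \ref{S:inv} we define $\kappa$ and relate the essential codimension to the Bott map. Section \ref{S:lift} treats lifting. Section \ref{S:class} contains the classification and the range of the invariant, and ends with examples. Three lemmas on sections and continuous fields of Hilbert spaces are proved in Section \ref{S:app}.

\section{A refinement of the essential codimension}\label{S:inv}

Let $H$ be a separable infinite dimensional Hilbert space, $\UU$ the group of unitaries in $1+K$, and $J=[0,1]$. We write $\ee(a)=\exp(2\pi ia)$. Subsets of $K$ and of $\UU$ carry the norm topology. Base spaces are separable and metrizable, and cohomology is integral \v Cech cohomology. Put $Z=X\cup\{\infty\}$, where $\infty$ is isolated if $X$ is compact. Then $\dim Z=d$.

The algebra $M(I)$ consists of the bounded double-strongly continuous functions $X\to B(H)$. We regard the Hilbert space over $\infty$ as zero, so every multiplier, including $1$, is given the value $0$ there. Let $\pi$ be the quotient map. A \emph{representative} of a projection $\bp\in\CC(I)$ is a self-adjoint $a\in M(I)$ with $\pi(a)=\bp$.

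Suppose that $b$ is a locally bounded, strongly continuous, self-adjoint function, and that $b^2-b$ is a continuous function into $K$. By polynomial approximation, $f(b)$ is a continuous function into $K$ whenever $f$ is continuous and $f(0)=f(1)=0$, and it tends to $0$ where $b^2-b$ does. In particular $\ee(a):Z\to\UU$ is continuous, with value $1$ at $\infty$.

A \emph{lift} of $\bp$ over $A\subset Z$ is a projection valued function $P$ on $A$ with $P-a\in C(A,K)$, and with $P(\infty)=0$ if $\infty\in A$. Lifts exist near every point $z$: perturb $a$ so that $a(z)$ is a projection, and apply $\chi=\chi_{(1/2,\infty)}$. The essential codimension $[P:P']$ of two lifts is locally constant \cite[Corollary 2.6]{BL}.

\begin{defn}
The \emph{finite locus} $Y(\bp)$ is the set $\{x\in Z: a(x)\in K\}$, with the topology induced by $x\mapsto(x,a(x))\in Z\times K$. We write $Y_0=Y(\bp)$ and $Y_1=Y(1-\bp)$.
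\end{defn}

These spaces contain $\infty$ and do not depend on $a$. Equality of finite loci will always include equality of the topologies. If projections of rank $k<\infty$ converge strongly to a projection of rank $k$, they converge in norm. Hence, for a lift $P$ over $A$, there is a topological disjoint union
\begin{equation}\label{E:strata}
Y_0|_A=\bigsqcup_{k\ge0}\{x\in A:\rank P(x)=k\},
\end{equation}
in which each piece has the topology inherited from $Z$.

\begin{defn}
Let $g\ge1$ be an integer. A function $r$ with values in $\mathbb Z\cup\{\infty\}$ has \emph{gap $g$} if it is lower semicontinuous and each $z$ with $r(z)<\infty$ has a neighborhood on which $r$ takes only the value $r(z)$ and values $\ge r(z)+g$. The projection $\bp$ has gap $g$ if the rank functions of its local lifts do.
\end{defn}

Every projection has gap $1$, and the $n$-fold direct sum $n\bp$ has gap $n$.

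Let $Y\to Z$ be continuous, and let $W$ be a metrizable absolute neighborhood retract (ANR) with base point $*$. A \emph{pair} $(f,\gamma)$ consists of a map $f:Z\to W$ and a continuous family of paths $\gamma(y)$, $y\in Y$, from $*$ to $f(y)$. Thus a pair is a based map on the mapping cone of $Y\to Z$. A homotopy of the restriction of a pair to a closed subset of $Z$ extends to a homotopy of the pair: apply Borsuk's homotopy extension theorem first to $f$ and then to $\gamma$.

For $W=\UU$, the homotopy classes of pairs form the representable $K$-group $K^1(Z,Y)$. A vector bundle $E$ over $Y$, whose rank may be unbounded, is given by a continuous projection valued function $q:Y\to K$. The boundary map $\partial:K^0(Y)\to K^1(Z,Y)$ sends $[E]$ to the class of $(1,\ee(tq))$. Here and below $t\in J$ is the path parameter.

\begin{defn}
Put $\gamma_0=\ee(ta)$ on $Y_0$ and $\gamma_1=\ee(t(a-1))$ on $Y_1$. We define
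\begin{align*}
\kappa_0(\bp)&=[\ee(a),\gamma_0]\in K^1(Z,Y_0),\\
\kappa(\bp)&=[\ee(a),\gamma_0\sqcup\gamma_1]\in K^1(Z,Y_0\sqcup Y_1).
\end{align*}
\end{defn}

The representatives of $\bp$ form a convex set, so these classes depend only on $\bp$. They are additive on direct sums of projections with the same finite loci. We write $\sim$, $\sim_u$ and $\sim_h$ for Murray--von Neumann equivalence, unitary equivalence and homotopy.

\begin{prop}\label{P:inv}
If $\bp\sim_h\bq$, then $\bp$ and $\bq$ have the same $Y_0$, $Y_1$ and $\kappa$. If $\bp\sim\bq$, they have the same $Y_0$ and $\kappa_0$.
\end{prop}
\begin{proof}
In the first case there is a norm continuous path of unitaries $w_s\in M(I)$ with $w_0=1$ and $\pi(w_1aw_1^*)=\bq$. Conjugation by $w_s$ preserves both finite loci and gives a homotopy of pairs. In the second case $\bp\oplus0\sim_h\bq\oplus0$, and adding $0$ changes neither $Y_0$ nor $\kappa_0$.
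\end{proof}

To treat cohomology and $K$-theory together, we call a based map $\theta:\UU\to W$ into a connected ANR a \emph{truncation of level} $n\in\{1,3,\infty\}$ if it is an isomorphism on $\pi_j$ for $j\le n$ and $\pi_j(W)=0$ for $j>n$. We can take $W=S^1$, $S^1\times K(\mathbb Z,3)$ and $\UU$, respectively. Then $\theta\kappa$ lies in $H^1$, $H^1\oplus H^3$ and $K^1$, respectively. Given $\theta$ and $g$, put
\[
N=\begin{cases}2&\text{at level }1,\\ 4&\text{at level }3,\\ 2g+1&\text{at level }\infty.\end{cases}
\]
Loops in $W$ have a winding number $\operatorname{wn}$, normalized so that $\operatorname{wn}\theta\ee(tq)=\rank q$. A dot denotes concatenation of paths and a bar denotes reversal. For a path $\sigma$ from $*$ to $\theta\ee(a(x))$, set
\[
r_\sigma(x)=\operatorname{wn}(\theta\gamma_0(x)\cdot\bar\sigma),\qquad
c_\sigma(x)=-\operatorname{wn}(\theta\gamma_1(x)\cdot\bar\sigma),
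\]
with $r_\sigma=\infty$ off $Y_0$ and $c_\sigma=\infty$ off $Y_1$.

For $x\in X$ let $G_x$ be the space of projections $q$ with $q-a(x)\in K$, in the norm topology. Each $q\in G_x$ gives a path
\[
\beta(q)=\ee((1-t)q+ta(x))
\]
in $\UU$ from $1$ to $\ee(a(x))$. Applying $\ee$ to affine triangles, we get homotopies with fixed end points
\begin{equation}\label{E:triangle}
\begin{gathered}
\gamma_0\simeq\ee(tq)\cdot\beta(q)\ \text{ on }Y_0,\qquad
\gamma_1\simeq\ee(t(q-1))\cdot\beta(q)\ \text{ on }Y_1,\\
\beta(q')\simeq\ee((1-t)q'+tq)\cdot\beta(q).
\end{gathered}
\end{equation}
They depend continuously on the data.

\begin{lem}\label{L:bott}
Let $x\in X$.
\begin{itemize}
\item[(i)] $\operatorname{wn}(\beta(q')\cdot\overline{\beta(q)})=[q:q']$ for $q,q'\in G_x$.
\item[(ii)] If $r_\sigma(x)\ge g$ and $c_\sigma(x)\ge g$, then the homotopy fiber over $\sigma$ of the map $\theta\beta$, from $G_x$ to the space of paths from $*$ to $\theta\ee(a(x))$, is $(N-1)$-connected.
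\end{itemize}
\end{lem}
\begin{proof}
By \cite[Corollary 2.6 and Theorem 2.7]{BL}, the components of $G_x$ are the orbits of $\UU$, and $q,q'$ lie in the same orbit exactly when $[q:q']=0$. For (i) we may therefore assume $q\le q'$ or $q'\le q$, and then it follows from \eqref{E:triangle}.

Also by \eqref{E:triangle}, the path $\theta\beta(q)$ has $r=\rank q$ and $c=\rank(1-q)$. For fixed $q'$, the number $[q:q']$ takes every integer value from $-\rank q'$ to $\rank(1-q')$. So in (ii) exactly one component of $G_x$ maps to the component of $\sigma$. Let $p$ belong to it. Then $m=\min(\rank p,\rank(1-p))\ge g$.

The square $(s,t)\mapsto\ee(t((1-s)q+sa(x)))\ee(-tq)$ shows that $\beta$ is homotopic to $q\mapsto\ee(ta(x))\ee(-tq)$. Up to pointwise multiplication by a fixed path, this is Bott's map $q\mapsto\ee(tp)\ee(-tq)$. The orbit of $p$ is $\UU/(\UU\cap\{p\}')$. By \cite{Pa} it is weakly equivalent to the union of the orbits under the unitary groups of an exhausting sequence of finite dimensional $p$-invariant subspaces. These are Grassmannians, and their union is a $BU(m)$. The periodicity theorem \cite{Bo} identifies Bott's map with $BU(m)\to BU\simeq\Omega_0\UU$, whose homotopy fiber $U/U(m)$ is $2m$-connected. This proves (ii) at level $\infty$. At level $3$ the map becomes $BU(m)\to K(\mathbb Z,2)$, with $3$-connected fiber $BSU(m)$. At level $1$ the fiber is $BU(m)$, which is simply connected.
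\end{proof}

A continuous family of paths $\sigma(x)$ as above is a \emph{null-homotopy} of $\theta\ee(a)$. Homotopies between null-homotopies always fix the end points. If $P$ is a local lift, then
\begin{equation}\label{E:rank}
r_\sigma=\rank P+l,\qquad c_\sigma=\rank(1-P)-l,
\end{equation}
where $l=\operatorname{wn}(\theta\beta(P)\cdot\bar\sigma)$ is locally constant. So $r_\sigma$ and $c_\sigma$ are lower semicontinuous, and have the same gaps as $\bp$ and $1-\bp$.

\section{Lifting projections}\label{S:lift}

We call $E\to B$ a \emph{fiberwise ANE} if, for every map $T\to B$ with $T$ metrizable, each lifting to $E$ over a closed subset of $T$ extends to a lifting over a neighborhood of that subset. An example is $B\times W\to B$. The next lemma is of a familiar type (compare \cite{CJ,M2}). We prove it in the Appendix.

\begin{lem}\label{L:section}
Let $\dim B\le n$ and let $A\subset B$ be closed. Let $\varphi:E\to E'$ be a map of fiberwise ANEs over $B$, and let $\sigma$ be a section of $E'$. Suppose that for $x\notin A$ the homotopy fiber of $E_x\to E'_x$ over $\sigma(x)$ is nonempty and $(n-1)$-connected. Then any section $s$ of $E$ over $A$, together with any homotopy of sections $\varphi s\simeq\sigma|_A$, extends over $B$.
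\end{lem}

\begin{prop}\label{P:extend}
Let $d\le N$, and let $\sigma$ be a null-homotopy of $\theta\ee(a)$ over $Z$. Let $A\subset Z$ be a closed set containing $\infty$, outside which $r_\sigma,c_\sigma\ge g$. Then every lift $P$ over $A$ with $\theta\beta(P)\simeq\sigma|_A$ extends to a lift over $Z$ with $\theta\beta(P)\simeq\sigma$.
\end{prop}
\begin{proof}
Let $E\subset Z\times K$ consist of $(\infty,0)$ and the points $(x,h)$, $x\in X$, for which $a(x)+h$ is a projection. Its sections are the lifts. Given a lifting $h$ over a closed subset of $T$, extend it to a self-adjoint function $T\to K$ which vanishes over $\infty$, and put $b=a+h$. Then $\chi(b)-a$ is a lifting on the open set where $\|b^2-b\|<1/4$. Thus $E$ is a fiberwise ANE. So is the space $E'$ whose fiber consists of the paths from $*$ to $\theta\ee(a(x))$; see the Appendix. Apply Lemmas \ref{L:bott} and \ref{L:section} to the continuous map $\theta\beta:E\to E'$.
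\end{proof}

\begin{thm}\label{T:liftall}
Let $d<\infty$ and $g=\max(1,\lfloor d/2\rfloor)$. Then $\bp$ lifts to a projection in $M(I)$ if and only if there are a null-homotopy $\sigma$ of $\ee(a):Z\to\UU$ and a lift $P$ over the closed set
\[
A_\sigma=\{\infty\}\cup\{x:\min(r_\sigma(x),c_\sigma(x))<g\}
\]
such that $\beta(P)\simeq\sigma$ over $A_\sigma$.
\end{thm}
\begin{proof}
For a global lift $P$ take $\sigma=\beta(P)$. The converse is Proposition \ref{P:extend} at level $\infty$, since $d\le2g+1$.
\end{proof}

The existence of $\sigma$ means that $[\bp]=0$ in $K_0(\CC(I))$. The last condition is the vanishing of a class in $K^0(A_\sigma)$. In the following range, the condition can be expressed by $\kappa$ alone.

\begin{thm}\label{T:lift}
Suppose that $\bp$ and $1-\bp$ have gap $g$, and that $d\le N$. Then $\bp$ lifts to a projection in $M(I)$ if and only if there are vector bundles $E_0$ over $Y_0$ and $E_1$ over $Y_1$ such that
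\begin{equation}\label{E:crit}
\theta\kappa(\bp)=\theta\partial([E_0],-[E_1]).
\end{equation}
In particular, if $d\le4$, an arbitrary projection $\bp$ lifts if and only if $\kappa(\bp)$ has the form $\partial([E_0],-[E_1])$.
\end{thm}
\begin{proof}
If $a$ is a projection, then $\ee(a)=1$, and the ranges of $a|_{Y_0}$ and $(1-a)|_{Y_1}$ satisfy \eqref{E:crit} at every level.

Conversely, let $E_i$ be given by $q_i:Y_i\to K$. A homotopy of pairs witnessing \eqref{E:crit} provides a null-homotopy $\sigma$ of $\theta\ee(a)$ such that
\[
\theta\gamma_0\simeq\theta\ee(tq_0)\cdot\sigma\ \text{ over }Y_0,\qquad
\theta\gamma_1\simeq\theta\ee(-tq_1)\cdot\sigma\ \text{ over }Y_1.
\]
So $r_\sigma=\rank q_0\ge0$ on $Y_0$ and $c_\sigma=\rank q_1\ge0$ on $Y_1$. Since $r_\sigma(\infty)=-c_\sigma(\infty)$, both $q_i$ vanish at $\infty$. Comparing with \eqref{E:triangle}, we get $\theta\beta(q_0)\simeq\sigma$ over $Y_0$ and $\theta\beta(1-q_1)\simeq\sigma$ over $Y_1$.

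The sets $A_0=\{r_\sigma<g\}$ and $A_1=\{c_\sigma<g\}$ are closed in $Z$ and meet only at $\infty$. As $r_\sigma$ is nonnegative and has gap $g$, it is locally constant on $A_0$. By \eqref{E:strata} and \eqref{E:rank}, the topologies of $Y_0$ and $Z$ agree on $A_0$. Likewise those of $Y_1$ and $Z$ agree on $A_1$. Hence $q_0$ and $1-q_1$ define a lift $P$ over $A_0\cup A_1$.

We have homotopies $\theta\beta(P)\simeq\sigma$ over $A_0$ and over $A_1$. At $\infty$ they are two paths in $\Omega W$ with the same ends. Since $\pi_2(W)=0$, homotopy extension lets us make them agree there. Now Proposition \ref{P:extend} applies. For the last assertion use level $3$ and $g=1$.
\end{proof}

At level $1$ we obtain the criterion of \cite[Theorem 3.5]{BL} for all spaces of dimension at most two.

\begin{cor}\label{C:BL}
Let $d\le2$, and let $P_i$ be lifts of $\bp$ over finitely many closed sets $Z_i$ covering $Z$. Then $\bp$ lifts if and only if there are locally constant functions $l_i:Z_i\to\mathbb Z$ with
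\[
l_j-l_i=[P_i:P_j]\ \text{ on }Z_i\cap Z_j,\qquad -\rank P_i\le l_i\le\rank(1-P_i)\ \text{ on }Z_i.
\]
\end{cor}
\begin{proof}
Take $W=S^1$. Up to homotopy, a null-homotopy of $\theta\ee(a)$ is a continuous logarithm. By Lemma \ref{L:bott}(i), the solutions of the equations are exactly the families $l_i=\operatorname{wn}(\theta\beta(P_i)\cdot\bar\sigma)$. By \eqref{E:rank}, the inequalities say that $r_\sigma,c_\sigma\ge0$. A family of loops in $S^1$ is determined up to homotopy by its winding numbers. So the existence of such a $\sigma$ is equivalent to \eqref{E:crit}.
\end{proof}

\section{Homotopy classification of projections}\label{S:class}

A \emph{deformation} is a representative $\alpha=(\alpha_s)_{s\in J}$ of a projection in the corona algebra of $C_0(X\times J)\otimes K$. We call it \emph{tame} if, for each $x$, the path $s\mapsto\alpha_s(x)$ either avoids $K$ or is a norm continuous path in $K$. Equivalently, the ranks of its local lifts are locally constant in $s$.

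It is convenient to pass to a compact base. Take $H=L^2(0,\infty)$, let $S_\tau$ be the right shift by $\tau$, and choose a proper continuous function $\rho:X\to[1,\infty)$. For $T\in M(I)$, the function $\hat T=S_\rho TS_\rho^*$, with $\hat T(\infty)=0$, is double-strongly continuous on $Z$. Write $\CC_B$ for the corona algebra of $C(B)\otimes K$ when $B$ is compact. Then $T\mapsto\hat T$ identifies $\CC(I)$ with the corner of $\CC_Z$ cut down by $\pi(\hat1)$. The finite loci of $\hat a$ and $\hat1-\hat a$ are $Y_0$ and $Y_1$. Conjugation by $S_{s\rho}$, $s\in J$, shows that $\kappa(\bp)$ can be computed from $\hat a$ and $\hat1-\hat a$.

An operator function is \emph{small} if it is supported in $L^2(\epsilon,\infty)$ for some $\epsilon>0$. Let $\FF(B)$ be the set of small representatives of projections in $\CC_B$. Thus $\hat a\in\FF(Z)$. When working with $\FF(B)$, we omit the isolated point which Section \ref{S:inv} adds to $B$.

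We recall the Fredholm index; see \cite{Ex}. Let $P,P'$ be strongly continuous projection valued functions on a compact space $B$, with modules of sections $M,M'$. Let $\bv$ be a partial isometry from $\pi(P)$ to $\pi(P')$, and lift it to $T:M\to M'$. Choose $\xi:C(B)^n\to M'$ so that $TT^*+\xi\xi^*$ is invertible. Then $(T,\xi)$ is surjective, its kernel $F$ is finitely generated and projective, and the index is $[F]-n\in K^0(B)$. It commutes with restriction to closed subsets. If it vanishes, we can enlarge $n$ so that $F\cong C(B)^n$. The polar part of $(T,\xi)$ and the projection onto $F$ then give a partial isometry from $P\oplus1_n$ to $P'\oplus1_n$ which lifts $\bv$. Here $1_n$ is the identity of $\mathbb C^n$.

The following lemma is proved in the Appendix.

\begin{lem}\label{L:product}
Let $B$ be compact and finite dimensional, and let $A\subset B$ be closed. Let $P$ be a strongly continuous projection valued function on $B\times J$ whose rank does not depend on $s\in J$. Then every double-strongly continuous $w$ on $A\times J\cup B\times\{0\}$ with
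\[
w^*w(x,s)=P(x,0),\qquad ww^*(x,s)=P(x,s)
\]
extends to such a function on $B\times J$.
\end{lem}

\begin{prop}\label{P:tame}
Let $\alpha\in\FF(Z\times J)$ be tame, and regard $\alpha_0$ as constant in $s$. There is $\bv\in\CC_{Z\times J}$ with $\bv^*\bv=\pi(\alpha_0)$, $\bv\bv^*=\pi(\alpha)$ and $\bv_0=\pi(\alpha_0)$.
\end{prop}
\begin{proof}
There is a lift over each segment $\{z\}\times J$. If $\alpha$ is compact on the segment, take $0$. Otherwise $r_\sigma=c_\sigma=\infty$ there, and Proposition \ref{P:extend} applies over $J$. Lifts extend to neighborhoods. So $Z$ is covered by finitely many closed sets $B$ such that $\alpha$ has a lift $P$ over $B\times J$. The rank of $P$ does not depend on $s$.

We extend $\bv$ over these sets one at a time. Suppose that it is defined over $A\times J\cup Z\times\{0\}$. Over $C=(A\cap B)\times J\cup B\times\{0\}$ it is a partial isometry from $\pi(P_0)$ to $\pi(P)$. Its index vanishes on the deformation retract $B\times\{0\}$, hence on $C$. So over $C$ it lifts to a partial isometry from $P_0\oplus1_n$ to $P\oplus1_n$. Extend this over $B\times J$ by Lemma \ref{L:product} and pass to the corona, where $1_n$ vanishes. Corona elements over two closed sets which agree over the intersection can be glued, because continuous functions into $K$ extend from closed sets. This extends $\bv$ over $(A\cup B)\times J\cup Z\times\{0\}$.
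\end{proof}

\begin{lem}\label{L:homotopy}
Let $a,b$ represent $\bp,\bq\in\CC(I)$. Let $\alpha,\alpha'\in\FF(Z\times J)$ be tame deformations from $\hat a$ to $\hat b$ and from $\hat1-\hat a$ to $\hat1-\hat b$. If $\ee(\alpha)\simeq\ee(-\alpha')$ relative to $Z\times\{0,1\}$, then $\bp\sim_h\bq$.
\end{lem}
\begin{proof}
We first arrange that $\pi(\alpha)\pi(\alpha')=0$. Reparametrize so that both deformations are constant on $[0,1/3]$ and on $[2/3,1]$. Let both be supported in $H'=L^2(\epsilon,\infty)$, and let $v$ be an isometry of $H'$ onto $L^2(\epsilon/2,\epsilon)$. Conjugate $\alpha'_s$ by the isometry $\cos\phi(s)1_{H'}+\sin\phi(s)v$, where $\phi$ is continuous, vanishes at $0$ and $1$, and equals $\pi/2$ on $[1/3,2/3]$. This gives orthogonality. Scaling $\phi$ to zero shows that the hypothesis is preserved.

Now $\ee((1-t)(\alpha+\alpha'))\ee(t\alpha)\ee(t\alpha')$ is a homotopy in $\UU$ which equals $1$ over $Z\times\{0,1\}$. Hence $\ee(\alpha+\alpha')$ is null-homotopic relative to $Z\times\{0,1\}$. Neither $(\alpha+\alpha')\oplus1$ nor its complement is compact at any point. By Proposition \ref{P:extend}, at level $\infty$ and with $g$ large, it has a lift $R$ which equals $\hat1\oplus1$ over $Z\times\{0,1\}$.

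Let $\bv,\bv'$ be given by Proposition \ref{P:tame}. Then $(\bv+\bv')\oplus1$ is a partial isometry from $\pi(\hat1\oplus1)$ to $\pi(R)$. Its index in $K^0(Z\times J)$ vanishes at $s=0$, and therefore at $s=1$. The element $\bw=\bv_1+\bv'_1$ is a unitary in $\CC(I)$ with $\bw\bp\bw^*=\bq$. The index at $s=1$ is the image of $[\bw]$ under the injection $K_1(\CC(I))\cong K_0(I)\to K^0(Z)$. So $[\bw]=0$. The corona algebra of a stable $C^*$-algebra is $K_1$-injective \cite[Proposition 4.9]{GR}. Thus $\bw$ is connected to $1$, and $\bp\sim_h\bq$.
\end{proof}

Let $\mathbb V=\{u\in\UU:\ker(u-1)=0\}$. For $u\in\mathbb V$ there is a unique $\ell(u)$ with $0\le\ell(u)\le1$ and $\ee(\ell(u))=u$, and $\ell(u^*)=1-\ell(u)$. Both $\ell(u)(u-1)$ and $\ell(u)^2-\ell(u)$ are obtained from $u$ by continuous functions on the circle which vanish at $1$. Since $u-1$ has dense range, it follows that $\ell$ is strongly continuous.

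Let $\mathcal M(X)$ be the set of continuous maps $u:X\to\mathbb V$ which tend to $1$ at infinity. Each $u\in\mathcal M(X)$ defines a projection $\bp_u=\pi(\ell(u))$ in $\CC(I)$. A homotopy $w\in\mathcal M(X\times J)$ is \emph{tame} if $\ell(w)$ is tame. This is a condition on the individual paths $w(x,\cdot)$.

\begin{thm}\label{T:all}
Let $\dim X<\infty$. Every projection in $\CC(I)$ is of the form $\bp_u$ with $u\in\mathcal M(X)$. Moreover:
\begin{itemize}
\item[(i)] $\bp_u\sim\bp_v$ if and only if $u$ and $v$ are joined by a tame homotopy;
\item[(ii)] $\bp_u$ and $\bp_v$ are unitarily equivalent if and only if $u,v$ are joined by a tame homotopy and so are $u^*,v^*$;
\item[(iii)] $\bp_u\sim_h\bp_v$ if and only if $u$ and $v$ are joined by a homotopy $w$ such that both $w$ and $w^*$ are tame.
\end{itemize}
\end{thm}
\begin{proof}
Let $f(t)=\min(1,\max(0,t))$. If $a$ is a representative and $h\in I$ satisfies $0\le h\le1$, then
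\begin{equation}\label{E:inj}
a'=(1-h)^{1/2}f(a)(1-h)^{1/2}+h/2
\end{equation}
represents the same projection, and $h/2\le a'\le1-h/2$. If $h$ is pointwise injective, then $u=\ee(a')\in\mathcal M(X)$ and $\ell(u)=a'$. This proves the first assertion.

Sufficiency in (i) follows from Proposition \ref{P:tame} applied to $\alpha=\widehat{\ell(w)}$. Sufficiency in (iii) follows from Lemma \ref{L:homotopy} with $\alpha'=\hat1-\alpha$.

For necessity put $a=\ell(u)$ and $b=\ell(v)$. In (iii), take unitaries $w_s$ as in Proposition \ref{P:inv}, and put $\alpha_s=w_saw_s^*+s(b-w_1aw_1^*)$. Both $\alpha$ and $1-\alpha$ are tame. In (i), $S_saS_s^*$ is a tame deformation from $a$ to a copy of $a\oplus0$, and similarly for $b$. Since $\bp_u\oplus0\sim_h\bp_v\oplus0$, concatenation gives a tame deformation $\alpha$ from $a$ to $b$. In both cases, apply \eqref{E:inj} to $\alpha$, with $h$ zero for $s=0,1$ and injective elsewhere, and exponentiate.

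Finally, (ii) is (i) applied to the projections and to their complements.
\end{proof}

We next show that, in a range of dimensions, any homotopy of pairs can be replaced by a tame deformation. Let $Y\to B$ be a continuous injection and $(f,\gamma)$ a pair with values in $W$. For a local null-homotopy $\sigma$ of $f$, put $r_\sigma=\operatorname{wn}(\gamma\cdot\bar\sigma)$ on $Y$ and $r_\sigma=\infty$ off $Y$.

\begin{defn}
The pair $(f,\gamma)$ is \emph{$g$-admissible} if the functions $r_\sigma$ have gap $g$, and the topologies of $Y$ and $B$ agree on each set $\{r_\sigma=k\}$, $k\in\mathbb Z$.
\end{defn}

Changing $\sigma$ changes $r_\sigma$ by a locally constant function. So it suffices to check one $\sigma$ near each point, and admissibility depends only on the homotopy class of the pair. The \emph{$\theta$-pair} of a representative $a$ is $(\theta\ee(a),\theta\gamma_0)$. By \eqref{E:strata} and \eqref{E:rank}, it is $g$-admissible if and only if $\pi(a)$ has gap $g$.

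The local step of the construction is the following lemma, also proved in the Appendix.

\begin{lem}\label{L:field}
Let $B$ be compact with $\dim B\le N$, and let $A\subset B$ be closed. Let $r:B\to\{g,g+1,\dots,\infty\}$ have gap $g$. Let $P$ be a small strongly continuous projection valued function on $A$ of rank $r$. For each finite $k$, let $\lambda_k$ be a continuous family of loops in $W$ of winding number $k$, defined on $B_k=\{r=k\}$ and equal to $\theta\ee(tP)$ on $A\cap B_k$. Then $P$ extends to a small strongly continuous projection valued function on $B$ of rank $r$ such that, for every $k$, $\theta\ee(tP)\simeq\lambda_k$ on $B_k$ relative to $A\cap B_k$.
\end{lem}

\begin{prop}\label{P:realize}
Let $B$ be compact with $\dim B\le N$, let $A\subset B$ be closed, and let $(f,\gamma)$ be a $g$-admissible pair for $Y\to B$. Suppose that $a\in\FF(A)$ has finite locus $Y|_A$ and $\theta$-pair $(f,\gamma)|_A$. Then $a$ extends to an element of $\FF(B)$ with finite locus $Y$, whose $\theta$-pair is homotopic to $(f,\gamma)$ relative to $A$.
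\end{prop}
\begin{proof}
Cover $B$ by finitely many closed sets on which $f$ is null-homotopic. By induction and homotopy extension, we may assume that $B=A\cup C$, where $C$ is closed and $f|_C$ has a null-homotopy $\sigma$. The function $r_\sigma$ is bounded below on $C$. After changing $\sigma$ by a fixed loop, $r_\sigma\ge g$.

Let $a$ be supported in $L^2(2\epsilon,\infty)$. On $L^2(\epsilon,\infty)$ its complement is nowhere compact. Proposition \ref{P:extend}, applied in this Hilbert space, gives a small lift $P$ over $A\cap C$ with $\theta\beta(P)\simeq\sigma$. After deforming $\sigma$ we have $\theta\beta(P)=\sigma$ on $A\cap C$. In particular $\rank P=r_\sigma$ there.

Extend $P-a$ to a small self-adjoint $h\in C(B,K)$. The $\theta$-pairs of $a+sh$ form a homotopy over $A$, whose first component on $A\cap C$ is $\sigma$ reversed. Extend the first component over $C$ by $\sigma$ reversed, and then extend the second component by homotopy extension. The final pair $(f',\gamma')$ has $f'=*$ on $C$. On $\{r_\sigma=k\}$, the family $\gamma'$ consists of loops of winding number $k$, and it equals $\theta\ee(tP)$ at the points of $A$.

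Extend $P$ over $C$ by Lemma \ref{L:field}, and glue it to $a+h$ on $A$. We obtain $a'\in\FF(B)$. Its finite locus is $Y$, by \eqref{E:strata} and admissibility, and its $\theta$-pair is homotopic to $(f',\gamma')$ relative to $A$. Then $a'-h$ extends $a$, and its $\theta$-pair is homotopic to that of $a'$, hence to $(f',\gamma')$, hence to $(f,\gamma)$. Over $A$ the composite is a homotopy followed by its reverse. Homotopy extension for $A\times J\cup B\times\{0,1\}\subset B\times J$ makes it stationary over $A$.
\end{proof}

\begin{thm}\label{T:class}
Let $\bp,\bq\in\CC(I)$ be projections and let $d\le N-1$. Suppose that $\bp$ has gap $g$, and in \textup{(ii)} and \textup{(iii)} that $1-\bp$ also has gap $g$.
\begin{itemize}
\item[(i)] $\bp\sim\bq$ if and only if $Y(\bp)=Y(\bq)$ and $\theta\kappa_0(\bp)=\theta\kappa_0(\bq)$.
\item[(ii)] $\bp\sim_u\bq$ if and only if the conditions in \textup{(i)} hold both for $\bp,\bq$ and for $1-\bp,1-\bq$.
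\item[(iii)] $\bp\sim_h\bq$ if and only if they have the same $Y_0$ and $Y_1$, and $\theta\kappa(\bp)=\theta\kappa(\bq)$.
\item[(iv)] The invariants $(Y,\theta\kappa_0)$ of projections with gap $g$ are exactly the classes of $g$-admissible pairs for continuous injections $Y\to Z$ with $\infty\in Y$.
\end{itemize}
In particular, if $d\le3$, then \textup{(i)--(iii)} hold for all projections, either with the $K$-theory classes or with their images in $H^1\oplus H^3$.
\end{thm}
\begin{proof}
Necessity follows from Proposition \ref{P:inv}, and (ii) follows from (i). Let $a,b$ represent $\bp,\bq$.

(i) A homotopy between the $\theta$-pairs of $\hat a$ and $\hat b$ is a pair $(f,\gamma)$ for $Y_0\times J\to Z\times J$. A null-homotopy of $f$ over $O\times\{0\}$ extends over $O\times J$, and the resulting $r_\sigma(x,s)$ does not depend on $s$. So the pair is $g$-admissible. Since $\dim(Z\times J)\le N$, Proposition \ref{P:realize} gives $\alpha\in\FF(Z\times J)$ from $\hat a$ to $\hat b$, with finite locus $Y_0\times J$. Thus $\alpha$ is tame, and $\bp\sim\bq$ by Proposition \ref{P:tame}.

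(iii) Now we have a homotopy $(f,\gamma\sqcup\gamma')$. As above, $(f,\gamma)$ gives a tame $\alpha$ with $\theta\ee(\alpha)\simeq f$ relative to the ends. The map $\theta'(u)=\theta(u^*)$ is a truncation of the same level, and $(f,\gamma')$ joins the $\theta'$-pairs of $\hat1-\hat a$ and $\hat1-\hat b$. It gives a tame $\alpha'$ with $\theta\ee(-\alpha')\simeq f$ relative to the ends. Since $\pi_2(\UU)=\pi_4(\UU)=0$, the homotopy fiber of $\theta$ is $N$-connected. Lemma \ref{L:section}, over $Z\times J\times J$, shows that $\ee(\alpha)\simeq\ee(-\alpha')$ relative to the ends. Apply Lemma \ref{L:homotopy}.

(iv) We have seen that the invariants are admissible. Conversely, Proposition \ref{P:realize} with $A=\varnothing$ realizes an admissible pair by some $a\in\FF(Z)$. Subtract the constant $a(\infty)\in K$ and restrict to $X$.

The last assertion follows from level $3$ and $g=1$.
\end{proof}

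\begin{cor}\label{C:multiple}
Let $d<\infty$ and $n\ge1$, and let $\bp,\bq$ be arbitrary projections in $\CC(I)$. If $2n\ge d$, then $n\bp\sim n\bq$ if and only if $Y(\bp)=Y(\bq)$ and $n\kappa_0(\bp)=n\kappa_0(\bq)$. If $2n+1\ge d$, then $n\bp$ lifts to a projection in $M_n(M(I))$ if and only if $n\kappa(\bp)$ has the form $\partial([E_0],-[E_1])$.
\end{cor}
\begin{proof}
Both $n\bp$ and its complement have gap $n$.
\end{proof}

The remaining examples show that the dimension bounds are sharp. We use some classical dimension theory \cite{HW}. If $1\le n\le d$, then $X$ contains a compact connected set of dimension $n$. By Hopf's extension theorem, a compact space $C$ of dimension $n$ has a map $\phi$ to the ball $D^n$ such that the generator of $H^n(D^n,S^{n-1})$ has nonzero image in $H^n(C,C')$, where $C'=C\cap\phi^{-1}(S^{n-1})$. We call such a map \emph{essential}. It is surjective.

\begin{ex}\label{X:lift}
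Let $n\in\{3,5\}$ and $d\ge n$. We construct a projection which does not lift, although it satisfies \eqref{E:crit} at level $1$ if $n=3$, and at level $\infty$ if $n=5$.

Let $D'\subset D^n$ be the closed ball of radius $1/2$, and fix $o\in S^{n-1}$. Represent the generator $\omega$ of $K^1(D^n,S^{n-1})$ by a map $f:D^n\to SU(3)\subset\UU$ which equals $1$ on $A=D'\cup S^{n-1}$. With constant paths on $Y=S^{n-1}$, this is a $g$-admissible pair for every $g$. Proposition \ref{P:realize} gives $a\in\FF(D^n)$ with finite locus $S^{n-1}$, equal to $0$ on $S^{n-1}$ and to a constant projection of infinite rank on $D'$, such that $\ee(a)\simeq f$ relative to $A$.

We make two changes which do not affect $\ee(a)$. First, if $n=5$, add to $a$ an orthogonal strongly continuous projection valued function $L$, constant on $D'$, which has rank $0$ at $o$ and rank $1$ elsewhere. Second, replace the constant value on $D'$ by a strongly continuous radial family of projections with the same boundary value, which equals $1$ at the center and has infinite rank and corank elsewhere. Contracting $f$ in $SU(3)$ gives a null-homotopy $\sigma$ of $\ee(a)$ whose loops over $A$ have winding number zero.

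Choose a compact connected $C\subset X$ of dimension $n$. Choose $\phi:Z\to D^n$ which is essential on $C$ and is constant near $\infty$, with value in $D'\setminus\{0\}$. Put $\bp=\pi(a\circ\phi)$. Then $r_{\sigma\circ\phi},c_{\sigma\circ\phi}\ge0$, which is \eqref{E:crit} at level $1$. If $n=5$, the space $Y_0\sqcup Y_1$ is the disjoint union of $\phi^{-1}(S^4\setminus\{o\})$, $\phi^{-1}(o)$, $\phi^{-1}(0)$ and two copies of $\infty$. On each piece the loops $\gamma_i\cdot\overline{\sigma\circ\phi}$ factor through a contractible space. Their winding number is $1$ on the first piece and $0$ on the others. So \eqref{E:crit} holds at level $\infty$ with trivial bundles.

Suppose that $P$ is a lift over $C$. The integer $l$ in \eqref{E:rank} is constant on $C$. A point over $o$ gives $l\le0$, and a point over the center gives $l\ge0$. So $P$ and $a\circ\phi$ have the same rank on $C'$. Over $C'$ the null-homotopy $\beta(P)$ consists of loops. They define $\eta\in K^0(C')$ with
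\[
\phi^*\omega=-\partial\eta\quad\text{in }K^1(C,C').
\]
We have $\phi^*\omega\ne0$, because the edge map $H^n(C,C')\to K^1(C,C')$ is injective. Indeed, in the Atiyah--Hirzebruch spectral sequence of $C/C'$, the differentials into degree $n$ start in degrees $0$ and $2$. They vanish, since classes in those degrees are represented by ranks and line bundles. (Write $C/C'$ as an inverse limit of polyhedra of dimension at most $n$.) If $n=3$, then $P=a\circ\phi=0$ on $C'$. So $\eta=0$, a contradiction.

Let $n=5$. Since $S^4\setminus\{o\}$ is contractible, there is a homotopy $w_s:S^4\setminus\{o\}\to\UU$ with $w_0=1$ such that $w_1Lw_1^*$ is a constant projection $p$. On $C'$, the difference $P-L\circ\phi$ tends to $0$ in norm at $\phi^{-1}(o)$, and the loops $\beta(P)$ tend to $1$. So conjugating these loops by $w_s\circ\phi$ gives a homotopy over all of $C'$. Also, the conjugate of $P$ by $w_1\circ\phi$ extends by $p$ to a line bundle $\Lambda$ over $C'$. Hence $\eta=1-[\Lambda]$. The image of $\omega$ in $H^3$ is zero, so the coboundary of $c_1(\Lambda)$ in $H^3(C,C')$ is zero. Thus $\Lambda$ extends over $C$ and $\partial\eta=0$, again a contradiction.
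\end{ex}

\begin{ex}\label{X:class}
Let $d\ge4$. We construct $\bp\nsim\bq$ with the same $Y_0$, $Y_1$ and $\kappa$; compare the modules over $S^4$ in \cite{RT}.

By the countable sum theorem, there are $z\in X$ and disjoint compact sets $C_i\subset X\setminus\{z\}$ of dimension $4$ which converge to $z$. Choose $\phi:X\setminus\{z\}\to D^4\subset\mathbb C^2$ which is essential on each $C_i$. Define two subfields $M,M'$ of the constant field $\mathbb C^2$. Both are $0$ at $z$, and both are $\mathbb C^2$ where $|\phi|<1$. Where $|\phi|=1$, put $M_x=\mathbb C\phi(x)$ and $M'_x=\mathbb C\oplus0$. By the stabilization theorem, they are isomorphic to the ranges of projections $P,P'\in M(I)$. These have equal ranks, and their ranges are trivial on the sets of constant rank. So $\bp=\pi(P)$ and $\bq=\pi(P')$ have the same invariants.

If $\bp\sim\bq$, there is $T=P'TP$ with $T^*T-P$ and $TT^*-P'$ in $I$. Both vanish at $z$, so $M\cong M'$ over $C_i$ for large $i$. Then $M$ has a unit section $\xi:C_i\to S^3$, and on $C_i'$ we have $\xi=\lambda\phi$ with $\lambda:C_i'\to S^1$. The action $S^1\times S^3\to S^3$ and the second projection induce the same map on $H^3$. Hence $\phi^*[S^3]\in H^3(C_i')$ extends over $C_i$, which contradicts essentiality.
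\end{ex}

Recall that $\CC(I)$ is \emph{separative} if $2x=x+y=2y$ implies $x=y$ in its Murray--von Neumann monoid.

\begin{thm}\label{T:sharp}
Let $\dim X<\infty$.
\begin{itemize}
\item[(i)] The criterion of Corollary \ref{C:BL} is valid for all projections in $\CC(I)$ if and only if $\dim X\le2$.
\item[(ii)] The invariant $(Y_0,\kappa_0)$ classifies all projections up to Murray--von Neumann equivalence if and only if $\dim X\le3$. This is also equivalent to separativity of $\CC(I)$.
\item[(iii)] The criterion $\kappa(\bp)=\partial([E_0],-[E_1])$ is valid for all projections if and only if $\dim X\le4$.
\end{itemize}
\end{thm}
\begin{proof}
Only separativity remains to be discussed. If $2\bp\sim\bp\oplus\bq\sim2\bq$, then $Y(\bp)=Y(\bq)$ and $2\kappa_0(\bp)=\kappa_0(\bp)+\kappa_0(\bq)$. So $\bp\sim\bq$ when $d\le3$. When $d\ge4$, Example \ref{X:class} and Corollary \ref{C:multiple} give $\bp\nsim\bq$ with $n\bp\sim n\bq$ for all large $n$. This is impossible in a separative monoid \cite[Lemma 2.1]{AGOP}.
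\end{proof}

\begin{ex}
A vector bundle over a compact space $B$, repeated on each copy of $B$, gives a projection over $X=\mathbb N\times B$. Two such projections are equivalent in $\CC(I)$ exactly when the bundles are isomorphic. The Hopf bundle and the trivial line bundle over $S^2$ show that Theorem \ref{T:class} fails at level $1$ for $d=2$.

For $g\ge2$ we have $\pi_{2g}(U(g))=\mathbb Z/g!$. So there is a nontrivial, stably trivial bundle $q:S^{2g+1}\to K$ of rank $g$. It shows that Theorem \ref{T:class} fails at level $\infty$ for $d=2g+1$.

On $X=\mathbb R^{2g+2}$ put $a(x)=\min(|x|,1)\,q(x/|x|)$ and $\bp=\pi(a)$. Both $\bp$ and $1-\bp$ have gap $g$, and $Y_0=X\sqcup\{\infty\}$, $Y_1=\{\infty\}$. Since $\pi_{2g+2}(\UU)=0$, there is a null-homotopy $\sigma$ with $r_\sigma(\infty)=0$, and then $r_\sigma=g$ on $X$. The components of the finite loci are contractible, so \eqref{E:crit} holds at level $\infty$. But a lift would extend the bundle $q$ over a ball. So Theorem \ref{T:lift} fails for $d=2g+2$.
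\end{ex}

\begin{ex}
Theorem \ref{T:all} fails for $X=\prod_{i=1}^\infty S^2$. Let $P$ be the direct sum of the Hopf bundles $L_i$ of the factors, as in \cite{Ro}. A strongly continuous path of projections from $0$ to $1$ deforms $P\oplus0$ to $P\oplus1$. Then $S_\tau PS_\tau^*\oplus1$, $0\le\tau\le\infty$, deforms this to $0\oplus1$. All ranks are infinite, so the deformation is tame, and \eqref{E:inj} turns it into a tame homotopy. If $\pi(P)\sim1$, there is $T=PT$ with $T^*T-1\in I$. For a suitable unit vector $\xi$, the section $T\xi$ vanishes nowhere. By compactness, some $L_1\oplus\dots\oplus L_m$ has a nowhere vanishing section. This is impossible, since its Euler class is nonzero.
\end{ex}

\section{Appendix}\label{S:app}

We now prove Lemmas \ref{L:section}, \ref{L:product} and \ref{L:field}. We use two theorems of Michael. Let $\Phi$ be a lower semicontinuous map from a metrizable space $B$ to the nonempty closed subsets of a complete metric space $\mathcal L$. Every continuous selection of $\Phi$ over a closed subset extends over $B$ in each of the following cases.
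\begin{itemize}
\item[(M1)] $\mathcal L$ is a Banach space and the sets $\Phi(x)$ are convex \cite{M1}.
\item[(M2)] $B$ is finite dimensional, the sets $\Phi(x)$ are contractible, and every neighborhood $O$ of a point of $\mathcal L$ contains a neighborhood $O'$ of that point such that each nonempty $\Phi(x)\cap O'$ is contractible in $\Phi(x)\cap O$ \cite[Theorem 1.2]{M2}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{L:section}]
Let $E\to B$ be a fiberwise ANE. Suppose that two liftings of $T\to B$ are joined by a family of paths in the fibers over a closed set $T_0\subset T$. This is a lifting on $T_0\times J\cup T\times\{0,1\}$. It extends to a neighborhood, which contains $O\times J$ for some neighborhood $O$ of $T_0$. It follows that the space of paths in the fibers between two sections is a fiberwise ANE. So is the fiberwise homotopy fiber of $\varphi$ over $\sigma$: extend first the point of $E$ and then the path. Replacing $E$ by this homotopy fiber, we only have to extend a section $s$ of $E$ from $A$, when the fibers off $A$ are nonempty and $(n-1)$-connected.

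We use induction on $n$, the case of the empty space being trivial. The section $s$ extends to a neighborhood of $A$, and there are local sections near all other points. Covering dimension agrees with large inductive dimension. So there is a locally finite open cover $V_0,V_1,\dots$ with $A\subset V_0$ and $\dim\partial V_i\le n-1$, together with sections $s_i$ on $\overline{V_i}$, where $s_0$ extends $s$.

Suppose that $s$ has been extended to $C=\bigcup_{j<i}\overline{V_j}$. Put $F=\overline{V_i}\setminus\bigcup_{j<i}V_j$ and $D=F\cap C$. Then $D$ misses $A$, and $\dim D\le n-1$ because $D\subset\bigcup_{j<i}\partial V_j$. Extend $s|_D$ to a section $s'$ near $D$ in $F$. The spaces of paths from $s'(x)$ to $s_i(x)$ are $(n-2)$-connected. By induction there is a continuous family of such paths over $D$, and it extends to a family $\omega$ over an open neighborhood $O$ of $D$ in $F$. Choose $\psi:F\to J$ which is $0$ on $D$ and $1$ near $F\setminus O$. The section equal to $\omega(x)(\psi(x))$ on $O$ and to $s_i$ on $F\setminus O$ extends $s$ over $C\cup\overline{V_i}$. By local finiteness, the section obtained after all steps is continuous.
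\end{proof}

\begin{proof}[Proof of Lemma \ref{L:product}]
Write $P_0(x)=P(x,0)$. After multiplying on the right by $w(x,0)^*$, we may assume $w(x,0)=P_0(x)$. Fix an injective positive $h\in K$. The metric $\max(\|(v-v')h\|,\|(v-v')^*h\|)$ on the unit ball of $B(H)$ is complete and gives the double-strong topology. Let $\mathcal L$ be the space of continuous paths in this ball, with the uniform metric, and put
\[
\Phi(x)=\{v\in\mathcal L: v_s^*v_s=P_0(x),\ v_sv_s^*=P(x,s),\ v_0=P_0(x)\}.
\]
This set is closed. It is nonempty, because a separable continuous field of Hilbert spaces of constant rank over $J$ is trivial \cite{DD}. It suffices to verify the hypotheses of (M2).

For $v,v'\in\Phi(x)$, the operator $z_s=v_s^*v'_s$ is a unitary of $P_0(x)H$. The formula $v^\tau_s=v_sz_{\tau s}$, $\tau\in J$, contracts $\Phi(x)$ to $v$. Now fix $u\in\mathcal L$ and $\epsilon>0$. The set $\{u_s^*h:s\in J\}$ is compact, and $hB(H)$ is dense in $K$. So there is $R$ such that each $u_s^*h$ is within $\epsilon$ of some $hT$ with $\|T\|\le R$. If $v$ and $v'$ are within $\delta$ of $u$, then
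\[
\|(z_s^*-P_0(x))h\|=\|(z_s-P_0(x))h\|\le2\delta.
\]
Consequently
\[
\|(v^\tau_s-v_s)h\|\le2\delta,\qquad\|(v^\tau_s-v_s)^*h\|\le2\delta R+2(\epsilon+\delta).
\]
These bounds do not depend on $x$, which proves the local condition in (M2).

It remains to prove lower semicontinuity. Let $v\in\Phi(x_0)$ and $\epsilon>0$. Choose a finite rank $p\le P_0(x_0)$ such that $\|(P_0(x_0)-p)h\|<\epsilon$ and $\|(P_0(x_0)-p)v_s^*h\|<\epsilon$ for all $s$. Let $\xi_1,\dots,\xi_m$ be an orthonormal basis of $pH$. For $x$ near $x_0$, apply the Gram--Schmidt process to the vectors $P(x,s)v_s\xi_i$. This gives orthonormal vectors $\eta_i(x,s)$, whose span has projection $p(x,s)$, say. The rank of $P(x,s)-p(x,s)$ does not depend on $s$. Trivializing this field over $J$, we get $v^x\in\Phi(x)$ with $v^x_s\eta_i(x,0)=\eta_i(x,s)$.

As $x\to x_0$, we have $v_s^xp(x,0)\to v_sp$ in norm, uniformly in $s$. The distance of the remainder $v^x_s(P_0(x)-p(x,0))$ from $0$ is at most $\sup_s\|(P(x,s)-p(x,s))h\|$. This is continuous in $x$ and is less than $\epsilon$ at $x_0$. The remainder of $v$ satisfies the same bound. So $v^x$ is within $3\epsilon$ of $v$ for $x$ near $x_0$.
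\end{proof}

\begin{proof}[Proof of Lemma \ref{L:field}]
Let $P$ be supported in $H'=L^2(\epsilon_0,\infty)$. Until the last step we work in $H'$. Give $B$ a metric bounded by $1$, with $\dist(x,\varnothing)=1$. Put $F_k=\{r\le k\}$ and $A_k=A\cup F_k$. These sets are closed, and $A_{g-1}=A$. For $k\ge g-1$ we construct inductively:
\begin{itemize}
\item[(a)] a projection valued function $Q$ on $A_k$ of rank $r$, extending $P$, which is the pointwise range projection of a positive $m_k\in C(A_k,K)$, and which satisfies $\theta\ee(tQ)\simeq\lambda_j$ on $B_j$ relative to $A\cap B_j$ for $j\le k$;
\item[(b)] a list of at most $k+1-g$ functions $\xi_i\in C(B,H')$ with $Q\xi_i=\xi_i$ on $A_k$.
\end{itemize}
We start with the empty list and $m_{g-1}=PhP$, where $h\in K$ is positive and injective.

\emph{Step 1: extension over $B_k$.} Suppose that stage $k-1$ is complete, and let $\epsilon>0$. Normalize $m_{k-1}$ and extend it to a positive contraction $m\in C(B,K)$. Put
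\[
b=\sum_i\langle\,\cdot\,,\xi_i\rangle\xi_i+\epsilon m.
\]
On $A_{k-1}$ its range projection is $Q$. Let $\mu(x)$ be the $(k-g+1)$-st largest eigenvalue of $b(x)$, counted with multiplicity. It is continuous, and $\mu\le\epsilon$ because there are at most $k-g$ functions $\xi_i$. If $z\in F_{k-1}$ lies in the closure of $B_k$, the gap condition gives $r(z)\le k-g$, so $\mu(z)=0$. Hence
\[
\delta=\mu+\epsilon\dist(\cdot,F_{k-1})
\]
satisfies $\mu<\delta\le2\epsilon$ on $B_k$, and $\delta(x)\to0$ as $x\in B_k$ approaches $F_{k-1}$. For $x\in B_k$, let $p_x$ be the spectral projection of $b(x)$ for $[\delta(x),\infty)$. Its rank is at most $k-g$. Put
\[
E=\{(x,q):x\in B_k,\ q\text{ a projection of rank }k,\ q\ge p_x\}.
\]

We check that $E$ is a fiberwise ANE over $B_k$. The closed subspaces $\{T\in B(H'):Tp_x=0\}$ form a lower semicontinuous family. Indeed, each of their elements $T$ is a value of a continuous selection $T\psi(b/\delta)$, with a suitable continuous $\psi$ vanishing on $[1,\infty)$. Given a lifting $q$ over a closed subset of a metrizable space, extend $1-q$ to a selection $T$ by (M1). Near the closed subset, $\chi_{[0,1/2)}(T^*T)$ is a continuous projection of rank $k$ which dominates $p_x$ and extends $q$.

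The fiber $E_x$ is the Grassmannian of subspaces of dimension $k-\rank p_x\ge g$ in $(1-p_x)H'$. On it, $q\mapsto\ee(tq)=\ee(tp_x)\ee(t(q-p_x))$ is Bott's map, up to translation and inversion. As in Lemma \ref{L:bott}, the homotopy fiber of $q\mapsto\theta\ee(tq)$ over $\lambda_k(x)$ is $(N-1)$-connected. Also $P$ is a section of $E$ over $A\cap B_k$. Lemma \ref{L:section} extends it to a section $Q$ over $B_k$ with $\theta\ee(tQ)\simeq\lambda_k$ relative to $A\cap B_k$.

On $B_k$ we have $\|(1-Q)b\|\le\delta$. Therefore
\[
m_k=QbQ+\dist(\cdot,A_{k-1})Q
\]
is continuous on $F_k$. It equals $b$ on $A_{k-1}$, so it is continuous on $A_k$, and its range projection is $Q$. Similarly $\|(1-Q)\xi_i\|^2\le\delta$ on $B_k$. So $(1-Q)\xi_i$ is continuous on $A_k$, vanishes on $A_{k-1}$, and has norm at most $\sqrt{2\epsilon}$. Extend it to $B$ with the same bound, and subtract it from $\xi_i$. Now (a) and (b) hold at stage $k$. Each $\xi_i$ is unchanged on $A_{k-1}$, and has changed by an arbitrarily small amount elsewhere.

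\emph{Step 2: passage to the limit.} Let $\mathcal Q_k$ be the family of subspaces equal to $Q(x)H'$ on $A_k$ and to $H'$ elsewhere. It is lower semicontinuous. At stage $k$ we may append selections of $\mathcal Q_k$ to the list, within the bound in (b). We use this to perform countably many tasks, of two kinds.

First, let $l\ge g-1$ and let $\zeta$ belong to a fixed orthonormal basis of $H'$. At some stage $k\ge l$, extend $m_l\zeta$ to a selection of $\mathcal Q_k$ by (M1), and append it.

Second, let $j\ge1$ and let $C$ belong to a fixed countable family of compact sets with union $\{r>j+\dim B\}$. At some stage $k$, append $j$ selections of $\mathcal Q_k$ which are linearly independent at each point of $C$. To find them, note that the independent $j$-tuples in $\mathcal Q_k$ form a fiberwise ANE by (M1), with $(\dim B)$-connected fibers over $C$. Lemma \ref{L:section} gives them over $C$, and (M1) extends them.

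Each task needs a number of new functions which is known in advance, and the bound in (b) tends to infinity. So all tasks can be performed. Choose the numbers $\epsilon$ in Step 1 so small that each $\xi_i$ converges uniformly, and that the linear independence obtained on each $C$ persists in the limit. The closed span of the limits $\xi_i(x)$ is $Q(x)H'$ on every $A_l$, by (b) and the tasks of the first kind. It is infinite dimensional where $r=\infty$, by the tasks of the second kind. Thus the limits generate a closed submodule $M\subset C(B,H')$ of rank $r$, whose fibers on the sets $A_l$ are given by $Q$.

\emph{Step 3: making the field complemented.} The inclusion $M|_A=P\,C(A,H')\to C(A,H')$ is adjointable. By the noncommutative Tietze theorem, applied to the compact operators on $M\oplus C(B,H')$, it extends to an adjointable contraction $T:M\to C(B,H')$. The stabilization theorem gives an adjointable isometry $V':M\to C(B,H'')$, where $H''=L^2(\epsilon_0/2,\epsilon_0)$; see \cite{La} for both theorems. Then
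\[
V=T+V'(1-T^*T)^{1/2}:M\to C(B,H'\oplus H'')
\]
is an adjointable isometry which is the inclusion over $A$. So $VV^*$ is a small strongly continuous projection valued function of rank $r$ which extends $P$.

Over $B_k$, the map $V$ and the inclusion are two isometric embeddings of the vector bundle $Q$ into $H'\oplus H''$, and they agree over $A\cap B_k$. The Stiefel manifold of $k$-frames in an infinite dimensional Hilbert space is contractible, so the embeddings are homotopic relative to $A\cap B_k$. Their range projections give $\theta\ee(tVV^*)\simeq\theta\ee(tQ)\simeq\lambda_k$ relative to $A\cap B_k$. Hence $VV^*$ is the required extension.
\end{proof}

\end{document}
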